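\documentclass[prb,preprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Prot}{\mathrm{Prot}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Classification of protected vortex knots and links for all finite rotational symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\textbf{
In 1977, Po\'enaru and Toulouse showed that two line defects in an ordered medium can pass through each other only if their topological charges commute\cite{poenaru}. This obstruction can keep a vortex link tied even when its strands are free to reconnect\cite{azm}. The resulting classes of links have been listed for the quaternion group $Q_8$ and for tricolorings\cite{azm,arm}, and a stable version of the problem has been solved for some dihedral and dicyclic groups\cite{za}. However, already the tetrahedral case has remained open\cite{ram}. Here, we classify vortex links up to topologically allowed reconnections and strand crossings for every finite subgroup of $\SU(2)$, and thus for every medium whose order parameter space is the rotation group modulo a finite symmetry group. The class of a link is determined by the set of its charges and by one element of a finite Abelian group, which we compute in closed form for every set of charges. When all charges are present, tetrahedral, octahedral, and icosahedral order give $\Zb_4\oplus\Zb_2^4$, $\Zb_4\oplus\Zb_2^8$, and $\Zb_4\oplus\Zb_2^{14}$, respectively. Tetrahedral order supports exactly 314 classes of protected links, compared with six for $Q_8$. For an arbitrary finite group, we also determine when the number of classes is finite.
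}\end{abstract}

\maketitle

Vortex knots in an ordinary superfluid tend to untie through reconnections\cite{kleckner}. Annala, Zamora-Zamora, and M\"ott\"onen\cite{azm} discovered that this can be impossible if the vortex charges belong to a non-Abelian group. For the quaternion group, they constructed a $\Zb_4$-valued invariant and proved that there are 22 classes of links, six of which are protected. They asked for such classifications for other physically relevant groups.

Several cases have been studied since. Every protected tricolored link reduces to one of the two trefoils\cite{arm}. Rajam\"aki, Annala, and M\"ott\"onen\cite{ram} found protected knots for the binary tetrahedral group $T^*$, but left its classification open. Most recently, Zahedigolpayegani and Annala\cite{za} introduced the \emph{protection group}, which consists of colored links modulo the allowed moves and unlinked simple loops. They showed that it vanishes for the dihedral and dicyclic groups of odd degree, and that it is $\Zb_2^{2k}$ for the dihedral group of degree $4k+2$.

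Here, we solve the classification problem for all order parameter spaces $\SO(3)/H$ with $H$ finite. Examples are the biaxial nematic\cite{mermin} and tetrahedratic\cite{lubensky} liquid crystals. Such a space has trivial second homotopy group, and its fundamental group $G$ is the preimage of $H$ in $\SU(2)$. If $G$ is not Abelian, it is a binary dihedral (dicyclic) group $D_n^*$ of order $4n$, or one of the binary polyhedral groups $T^*$, $O^*$, and $I^*$, of orders 24, 48, and 120. The quaternion group is $D_2^*$.

We use the model of Ref.~\onlinecite{azm}. A configuration is a link $L$ with a homomorphism from the fundamental group of its complement to $G$. The values on the meridians are the \emph{colors}. Two configurations are \emph{equivalent} if they are related by isotopies, reconnections that respect the coloring, and crossings of strands with commuting colors. A configuration is \emph{protected} if it is not equivalent to an unlink. Vortices do not split, and loops do not shrink away.

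The set $S$ of all colors of a link, which we call its \emph{palette}, is conserved. The classes of links with palette $S$ correspond exactly to the elements of the protection group $\Prot(S)$. A complete classification therefore requires this group for every palette. It depends strongly on the palette: for $D_3^*$, it is trivial when all colors occur, but it is $\Zb_3$ when only the half-turn vortices occur.

Our main result is Table~\ref{tab}, which gives $\Prot(S)$ for every finite palette in $\SU(2)$ that generates a non-Abelian group. The other finite palettes have trivial protection group. For the full palettes, the table gives
\begin{gather*}
\Prot(D_n^*)\cong\begin{cases}0,& n\text{ odd},\\ \Zb_4\oplus\Zb_2^{\,n-2},& n\text{ even},\end{cases}\\
\Prot(T^*)\cong\Zb_4\oplus\Zb_2^4,\qquad
\Prot(O^*)\cong\Zb_4\oplus\Zb_2^8,\qquad
\Prot(I^*)\cong\Zb_4\oplus\Zb_2^{14}.
\end{gather*}
These groups are generated by links made of fibers of the Hopf fibration, which generalize the three-component chain of Ref.~\onlinecite{azm}.

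A few instances of the table are known. The case $Q_8$ is due to Ref.~\onlinecite{azm}, and the vanishing for the full palette of $D_n^*$ with $n$ odd is due to Ref.~\onlinecite{za}. The palettes with $u=0$ in $D_n^*$, $n$ odd, and those with $(u_2,u_3)=(0,1)$ in $T^*$ give the oriented cobordism groups of the dihedral and tetrahedral quandles. These have been studied by Nosaka\cite{nosaka} through the rack space of Fenn, Rourke, and Sanderson\cite{frs}. To our knowledge, the remaining cases are new.

The proof starts from a classifying space for branched covers, an idea due to Brand\cite{brand} that has also been developed for covers with prescribed local monodromy\cite{evw,samperton}. Its third homotopy group describes links up to reconnections. The new step is the treatment of strand crossings. Two non-central elements of $\SU(2)$ commute exactly when they have the same rotation axis, and we show that allowing crossings amounts to enlarging the stabilizer of each axis to an explicit compact Lie group. Whitehead's quadratic functor\cite{whitehead} then gives a short presentation of $\Prot(S)$.

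For tetrahedral order, we obtain 340 classes up to a global conjugation of the colors, of which 314 are protected. If a link contains a vortex of order four, its class is determined by its palette, the three invariants of Ref.~\onlinecite{ram}, and two linking numbers modulo 2. Without such vortices, there are classes of order eight, which these invariants cannot resolve. In particular, the trefoil and figure-eight vortices of Ref.~\onlinecite{ram} are inequivalent, and the black Solomon's link of that work is protected. Both questions were left open there.

The finiteness found in Ref.~\onlinecite{azm} thus extends to every finite rotational symmetry. It does not extend to every finite group. We show that $\Prot(S)$ is always finitely generated and compute its rank, which is positive, for example, for the non-Abelian group of order 21.

Two problems remain outside our results. First, the fundamental group of a spinor condensate also records scalar-phase winding. Our invariants apply after projecting the charges to $\SU(2)$, but they need not be complete for that larger group. Second, for a general palette our complete invariant is a homotopy class, and it would be useful to express it by a formula in the crossings of a diagram.

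\begin{table}[h!]
\begin{ruledtabular}
\begin{tabular}{lll}
$\gen S$ & Condition & $\Prot(S)$\\ \hline
$D_n^*$ & one class of side axes occupied & $\Zb_d^{\,u+1}$\\
 & two classes occupied, $m$ odd & $\Zb_{d/2}\oplus\Zb_d^{\,u}$\\
 & two classes occupied, $m$ even & $\Zb_d\oplus\Zb_{4d}\oplus\Zb_{2d}^{\,u-1}$\\ \hline
$T^*$ & $u_2=0$ & $\Zb_8\oplus\Zb_2^{\,u_3}$\\
 & $u_2=1$ & $\Zb_4\oplus\Zb_2^{\,2u_3}$\\ \hline
$O^*$ & $u_2=0$ & $J\oplus\Zb_2^{\,u_3(u_4-1)}$\\
 & $u_2=1$, $m=1$ & $J\oplus\Zb_2$\\
 & $u_2=1$, $m=2$ & $J\oplus\Zb_8\oplus\Zb_2^{\,u_3+1}$\\
 & $u_2=1$, $m=4$ & $J\oplus\Zb_4\oplus\Zb_2^{\,u_3u_4+u_4-1}$\\ \hline
$I^*$ & & $\Zb_{120/\nu}\oplus\Zb_2^{\,u_2u_3+u_2u_5+u_3u_5}$
\end{tabular}
\end{ruledtabular}
\caption{\textbf{Protection groups of all palettes $S$ generating a finite non-Abelian subgroup $\gen S\subset\SU(2)$.}
An \emph{$n$-fold axis} is a maximal cyclic subgroup $A\subset\gen S$ of order $2n$. For each axis, $u$ is the number of pairs $\{s,s^{-1}\}$ of non-central colors in $A$, $2m$ is the order of the group generated by these colors and $-1$, and $d=n/m$. The axis is \emph{occupied} if $u>0$.
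For $D_n^*$, the numbers $u,m,d$ refer to the main $n$-fold axis (any fixed axis if $n=2$). The remaining \emph{side axes} form one conjugacy class if $n$ is odd and two if $n$ is even.
For the other groups, $u_n$ is the value of $u$ on an $n$-fold axis.
For $O^*$, $m$ refers to a fourfold axis, and $J$ is $\Zb_3$ if $u_3=0$ and trivial otherwise.
For $I^*$, $\nu$ is the product of those $n\in\{2,3,5\}$ with $u_n>0$.}\label{tab}
\end{table}

\clearpage
\appendix
\section*{Supplementary information}

\subsection{Palettes and a classifying space for colored links}

Here, we reduce the classification to the computation of a homotopy group. In this subsection, $G$ is an arbitrary finite group. Links lie in $\Rb^3=S^3\setminus\{\infty\}$, and a coloring is a homomorphism $\psi:\pi_1(S^3\setminus L,\infty)\to G$ that is nontrivial on every meridian. Homology has integer coefficients unless stated otherwise. Maps are replaced by mapping cylinders when we form pairs or glue spaces.

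\begin{defn}
A \emph{palette} is a subset $S\subset G\setminus\{1\}$ closed under inversion and under conjugation by $\gen S$. The palette $S(L)$ of a colored link is the set of values of $\psi$ on all meridians, and $L$ is \emph{$S$-colored} if $S(L)\subset S$. We write $L\sim L'$ for equivalence under isotopies, allowed reconnections, and allowed strand crossings. Following Ref.~\onlinecite{za}, $\Prot(S)$ is the Abelian group of $S$-colored links modulo $\sim$ and the creation and deletion of split unknots. Addition is the split union $\sqcup$, and the inverse is the mirror image.
\end{defn}

\begin{lem}\label{lem:sector}
The palette is conserved under $\sim$. The map $L\mapsto[L]$ is a bijection from the $\sim$-classes of links with $S(L)=S$ to $\Prot(S)$.
\end{lem}
\begin{proof}
In any diagram, $S(L)$ is the smallest palette containing the labels of the arcs. Reconnections and allowed crossings do not change the set of labels, up to inversion, which proves the first claim.

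If $s\in S(L)$, then $s$ is the color of a meridian reached from $\infty$ along some embedded path. Pull a finger of $L$ along this path, pinch off its tip by a reconnection, and retract the finger. This shows that $L\sim L\sqcup O_s$, where $O_s$ is an unknot of color $s$.

Let $O_S$ be the split union of all $O_s$ with $s\in S$. Every class $[L]$ is represented by $L\sqcup O_S$, which has palette $S$, so the map is surjective. Suppose that $S(L)=S(L')=S$ and $[L]=[L']$. Carry out the moves from $L$ to $L'$ next to a fixed copy of $O_S$. All intermediate links then have palette $S$, so each creation or deletion of an unknot can be achieved by $\sim$. Hence $L\sim L\sqcup O_S\sim L'\sqcup O_S\sim L'$.
\end{proof}

Next, suppose that $S$ is invariant under conjugation by all of $G$. It is then a union of \emph{types} $\{hs^{\pm1}h^{-1}:h\in G\}$.

\begin{defn}\label{def:X}
For $s\in G$, let
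\[
N_s=\{(h,w)\in G\times\{\pm1\}:hsh^{-1}=s^w\},\qquad
\Lambda_s=(\Rb\rtimes N_s)/\gen{(-1,s)}.
\]
Here $N_s$ acts on $\Rb$ by the sign $w$, and $s$ stands for $(s,+1)\in N_s$. The compact Lie group $\Lambda_s$ acts by isometries on the circle $\Lambda_s/N_s=\Rb/\Zb$. Thus $BN_s\to B\Lambda_s$ is the circle bundle of a plane bundle $\xi_s$ with orientation character $w$. The space $X(G,S)$ is obtained by gluing the disk bundle of $\xi_s$ to $BG$ along $BN_s\to BG$, for one $s$ of each type in $S$.
\end{defn}

\begin{prop}\label{prop:PT}
The space $X=X(G,S)$ has fundamental group $G/\gen S$. The group $\pi_3(X)$ is the group of $S$-colored links modulo isotopies, allowed reconnections, and split unknots. Its quotient by the classes of the $S$-colored Hopf links is $\Prot(S)$.
\end{prop}
\begin{proof}
The first claim follows from van Kampen's theorem. The second is the Pontryagin--Thom construction. A based map $S^3\to X$ transverse to the zero sections defines a link and a map from its complement to $BG$, that is, an $S$-colored link. A based homotopy likewise defines an $S$-colored cobordism in $\Rb^3\times[0,1]$, which need not be orientable.

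For the converse, consider the principal $G$-bundle on $\Rb/\Zb$ obtained from $\Rb\times G$ by identifying $(x+1,k)$ with $(x,sk)$. Its automorphisms covering isometries of the circle are the maps $(x,k)\mapsto(v+wx,hk)$ with $(h,w)\in N_s$, and they form the group $\Lambda_s$. Hence a plane bundle, together with a $G$-bundle on its circle bundle whose fiber monodromy has the type of $s$, is the same as a principal $\Lambda_s$-bundle. A tubular neighborhood of a colored link or cobordism therefore has a classifying map to the disk bundles. The coloring extends it by a map from the exterior to $BG$. Classifying maps are unique up to homotopy and may be prescribed on the boundary, so the two constructions are mutually inverse.

A generic cobordism is a sequence of isotopies, births, deaths, and saddles. The coloring extends over a saddle exactly when the reconnection is allowed (see also Ref.~\onlinecite{arm}). This proves the second claim.

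Finally, the two colors of a Hopf link commute, so the link is trivial in $\Prot(S)$. Conversely, a crossing change between commuting strands can be performed by placing a Hopf link of the same two colors next to the crossing and reconnecting each component with the corresponding strand.
\end{proof}

If $S$ generates $G$, then $X$ is simply connected. Conjugating a coloring corresponds to the action of $\pi_1$ on $\pi_3$, so conjugation by $\gen S$ acts trivially on $\pi_3(X)$ and on $\Prot(S)$.

We use the following results of Whitehead\cite{whitehead}. For an Abelian group $K$, the group $\Gamma(K)$ is generated by symbols $\gamma(x)$, subject to $\gamma(-x)=\gamma(x)$ and to the bilinearity of $[x,y]=\gamma(x+y)-\gamma(x)-\gamma(y)$. One has
\[
\Gamma(\Zb)=\Zb,\qquad\Gamma(\Zb_2)=\Zb_4,\qquad
\Gamma(K\oplus K')=\Gamma(K)\oplus\Gamma(K')\oplus(K\otimes K').
\]
For a simply connected space $W$, there is a natural exact sequence
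\begin{equation}\label{eq:wh}
H_4(W)\to\Gamma(\pi_2W)\to\pi_3(W)\to H_3(W)\to0,
\end{equation}
in which $\gamma(x)$ maps to the composite of $x$ with the Hopf map. The Eilenberg--Mac Lane space $E_K$ with $\pi_2=K$ has $H_3(E_K)=0$ and $H_4(E_K)\cong\Gamma(K)$. Here $\gamma(x)$ is the image of $[\CP^2]$ under the map that represents $x$ on $\CP^1$.

Before specializing to $\SU(2)$, we determine when the classification is finite. A type in $\gen S$ is \emph{orientable} if its elements are not conjugate in $\gen S$ to their inverses.

\begin{prop}\label{prop:rank}
The group $\Prot(S)$ is finitely generated. Its rank is the number of unordered pairs of orientable types in $S$ such that no element of the first commutes with an element of the second.
\end{prop}
\begin{proof}
Take $G=\gen S$. The space $X$ is simply connected and of finite type, so $\pi_3(X)$ is finitely generated. Let $v$ be the number of orientable types. The Thom isomorphism gives $H_2(X;\Qb)=\Qb^v$, with one basis vector $e_s$ for each orientable type, and $H_3(X;\Qb)=0$. The identity component of $\Lambda_s$ gives a map $B\Un(1)\to X$ that hits a nonzero multiple of $e_s$. As $\pi_3B\Un(1)=0$, the element $\gamma(e_s)$ vanishes in $\pi_3(X)\otimes\Qb$. By Eq.~\eqref{eq:wh}, the rank of $\pi_3(X)$ is at most $v(v-1)/2$.

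Orient each strand of orientable type so that its color lies in a chosen one of the two conjugacy classes in that type. Reconnections respect these orientations. The total linking numbers between distinct orientable types therefore define a homomorphism $\pi_3(X)\to\Zb^{v(v-1)/2}$. Given colors $s$ and $s'$ of orders $p$ and $p'$, replace the components of a Hopf link by $p$ parallel copies colored $s$ and $p'$ parallel copies colored $s'$. This is a valid coloring, with total linking number $\pm pp'$. The homomorphism is thus rationally surjective, and hence a rational isomorphism.

A colored Hopf link maps to a basis vector, up to sign, if its types are distinct and orientable, and to zero otherwise. Proposition~\ref{prop:PT} completes the proof.
\end{proof}

By Lemma~\ref{lem:sector}, there are finitely many classes of $G$-colored links exactly when no palette contains such a pair of types. In the non-Abelian group of order 21, the elements of order 3 and those of order 7 form such a pair.

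\subsection{Rotation axes and strand crossings}

Here, we incorporate the strand crossings into the classifying space and compute the contribution of a single rotation axis. From now on, $G=\gen S$ is a finite subgroup of $\SU(2)$.

If $G$ is Abelian, all crossings are allowed and $\Prot(S)=0$. We assume that it is not, so that $-1\in G$. Strands of color $-1$ can be separated from the others and unlinked by crossings, and erasing them from a diagram respects all moves. We may therefore also assume that $-1\notin S$.

We use the notation $A,n,u,m,d$ of Table~\ref{tab}. Each non-central element lies in exactly one axis, and two such elements commute exactly when their axes agree. The normalizer $N$ of an $n$-fold axis $A$ is either $A$, in which case we call the axis \emph{polar}, or a copy of $D_n^*$. The polar axes are the threefold axes of $T^*$ and the side axes of $D_n^*$ with $n$ odd. The group $N$ acts on $A$ through a sign $w$, and $N_s=N$ for every non-central $s\in A$.

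Suppose that the colors on an occupied axis generate a group of odd order. Then we replace the colors on this axis and its conjugates by their negatives, as was done for $T^*$ in Ref.~\onlinecite{ram}. This replacement respects conjugation and inversion, so it identifies the colored diagrams and their moves. It changes none of $G,u,m,d$. Hence we may assume that \emph{the colors on each occupied axis generate a group of order $2m$}. Note that $m\geq2$ on such an axis.

Since a finite subgroup $H\subset\SU(2)$ acts freely on $S^3$, we have $H_2(H)=0$, and $H_3(H)$ is cyclic of order $|H|$, generated by $[\SU(2)/H]$\cite{brown}. An inclusion of subgroups multiplies this generator by the index, and is therefore injective on $H_3$. Conjugation by an element of $\SU(2)$ that normalizes $H$ preserves the orientation of $\SU(2)/H$, and so acts trivially on $H_3(H)$.

\begin{defn}\label{def:Y}
For an occupied axis $A$, let $F$ be the Abelian group generated by symbols $[s]$, $s\in S\cap A$, with $[s^{-1}]=-[s]$. It is free of rank $u$. Define $\delta:F\to A$ by $\delta[s]=s$, let $N$ act on $F_\Rb=F\otimes\Rb$ by $w$, and put
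\[
\Lambda_A=(F_\Rb\rtimes N)/\{(-f,\delta f):f\in F\}.
\]
The space $Y$ is obtained by gluing $B\Lambda_A$ to $BG$ along $BN$, for one $A$ from each conjugacy class of occupied axes.
\end{defn}

The compact Lie group $\Lambda_A$ contains $N$, with quotient space $F_\Rb/F$, and it contains $\Lambda_s$ for each $s\in S\cap A$. Its identity component is the torus $F_\Rb/\ker\delta$, and its group of components is $N/\delta F$.

\begin{lem}\label{lem:Y}
The space $Y$ is simply connected, $\pi_2(Y)\cong\pi_2X(G,S)$, and $\pi_3(Y)\cong\Prot(S)$.
\end{lem}
\begin{proof}
The space $X=X(G,S)$ is obtained by gluing the spaces $X_A=X(N,S\cap A)$ to $BG$ along $BN$. The inclusions $\Lambda_s\subset\Lambda_A$ give a map $X_A\to B\Lambda_A$ that is the identity on $BN$. It induces an isomorphism of the fundamental groups $N/\delta F$.

In both universal covers, the preimage of $BN$ is $B(\delta F)$, and the second homology relative to it is $F$. For $X_A$, this is the Thom isomorphism. For $B\Lambda_A$, it is the relative Hurewicz theorem, since $\pi_2(B\Lambda_A,BN)=\pi_1(F_\Rb/F)$. The normal disk of color $s$ maps to $[s]$, so the induced map is the identity of $F$. As $H_2(\delta F)=0$, the map is an isomorphism on $\pi_2=\ker\delta$.

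Since $\pi_3(B\Lambda_A)=0$, the space $B\Lambda_A$ is obtained from $X_A$ by attaching cells of dimension at least four, which kill $\pi_3(X_A)$. Thus $X\to Y$ is an isomorphism on $\pi_1$ and $\pi_2$, and $\pi_3(Y)$ is the quotient of $\pi_3(X)$ by the images of the groups $\pi_3(X_A)$. The colors in $S\cap A$ commute, so $\pi_3(X_A)$ is generated by Hopf links, by Proposition~\ref{prop:PT}. Conversely, every colored Hopf link is conjugate to one whose colors lie on a chosen axis.
\end{proof}

Since $\delta F$ is cyclic, $F$ has a basis $f,x_2,\dots,x_u$ such that $\delta x_i=1$ and $g=\delta f$ generates $\delta F$. Choose a generator $a$ of $A$ with $g=a^d$. Put $f_1=f$ and $f_i=f+x_i$, and let $F_0$ be the span of the $x_i$.

As $\delta f_i=g$, each $f_i$ defines an embedding $\iota_i:\Lambda_g\to\Lambda_A$ that is the identity on $N$. These embeddings are sections of the projection $\Lambda_A\to\Lambda_g$ that sends every $f_i$ to $1\in\Rb$. The kernel of the projection is the torus $T_0=(F_0\otimes\Rb)/F_0$. Our next result reduces an axis with many colors to an axis with a single color.

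\begin{lem}\label{lem:reduce}
The map
\[
\textstyle\sum_i\iota_{i*}:H_k(B\Lambda_g,BN)^{\oplus u}\to H_k(B\Lambda_A,BN)
\]
is bijective for $k\leq3$. For $k=4$, its image and the image of $H_4(BT_0)=\Gamma(F_0)$ generate the target.
\end{lem}
\begin{proof}
Let $Z$ be the union of $u$ copies of the disk bundle of $\xi_g$ along $BN$. The left side is $H_k(Z,BN)$, and the $\iota_i$ define a map $Z\to B\Lambda_A$ over $B\Lambda_g$. The fiber of $Z$ is a circle with $u$ disks attached, which is equivalent to a wedge of $u-1$ spheres. The sphere formed by the $i$th and the first disk maps to $x_i\in\pi_2(BT_0)=F_0$.

The relative homology of the pair of fibers therefore vanishes below degree four and equals $H_4(BT_0)$ in degree four. By the relative Serre spectral sequence, $H_k(B\Lambda_A,Z)=0$ for $k\leq3$, and $H_4(BT_0)$ surjects onto $H_4(B\Lambda_A,Z)$. This surjection factors through $H_4(B\Lambda_A,BN)$. Both claims follow from the exact sequence of the triple $(B\Lambda_A,Z,BN)$.
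\end{proof}

For a single color, the Thom isomorphism reads
\[
H_k(B\Lambda_g,BN)\cong H_{k-2}(B\Lambda_g;\Zb^w).
\]
In particular, $C_g=H_2(B\Lambda_g,BN)$ is $\Zb$ for a polar axis and $\Zb_2$ otherwise. The Thom class is a map $\tau:B\Lambda_g/BN\to E_{C_g}$. Together with the boundary homomorphism, it defines
\[
\phi_g=(\tau_*,\partial):H_4(B\Lambda_g,BN)\to\Gamma(C_g)\oplus H_3(N).
\]
With coefficients in $\Zb_d$, the target is replaced by its reduction modulo $d$.

\begin{lem}\label{lem:one}
The homomorphism $\phi_g$ has the following properties:
\begin{enumerate}
\item $H_3(B\Lambda_g,BN)\cong\Zb_d$ is generated by the Bockstein of a class $\zeta\in H_4(B\Lambda_g,BN;\Zb_d)$ with $\phi_g(\zeta)=(\gamma(1),0)$;
\item with integer coefficients, the image of $\phi_g$ is generated by one element $(c_A\gamma(1),\epsilon_A)$. For a polar axis, $c_A=2m$ and $\epsilon_A$ has order $2m$. Otherwise, $c_A=m-2$ and $\epsilon_A$ has order $4m$.
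\end{enumerate}
\end{lem}
\begin{proof}
The identity component of $\Lambda_g$ is the circle $\Rb/2m\Zb$. The group of components $N/\gen g$ is $\Zb_d$ for a polar axis and the dihedral group $D_d=\Zb_d\rtimes\Zb_2$ otherwise. In both cases, the subgroup $\Zb_d$ induces an isomorphism $\Zb_d\cong H_1(B\Lambda_g;\Zb^w)$. For $D_d$, this holds because the extension splits, $H_1(\Zb_2;\Zb^w)=0$, and $\Zb_2$ acts trivially on $\Zb_d\otimes\Zb^w$.

For the first claim, let $\Lambda'=(\Rb\times\Zb)/\gen{(-1,d)}\cong\Rb\times\Zb_d$. The homomorphism $(v,k)\mapsto(v,a^k)$ gives a map $(B\Lambda',B\Zb)\to(B\Lambda_g,BN)$, which is an isomorphism on $H_3$ by the above. The source is the Thom pair of an oriented plane bundle on $B\Zb_d$. Its Euler class generates $H^2(B\Zb_d)$, because $H^2(B\Zb)=0$. Hence $H_4(B\Lambda',B\Zb;\Zb_d)\cong\Zb_d$ has a generator on which the square of the integral Thom class equals 1. Its Bockstein generates $H_3$, and its boundary lies in $H_3(B\Zb;\Zb_d)=0$. We take $\zeta$ to be its image.

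For the second claim, there are two cases.
\begin{enumerate}
\item \emph{The axis is polar.} Then $\Lambda_g\cong\Un(1)\times\Zb_d$, and $H_2(B\Lambda_g)$ is generated by the sphere $\SU(2)/\Un(1)\to B\Un(1)$. The disk bundle over this sphere has boundary $\SU(2)/\Zb_{2m}$ and, when suitably oriented, Euler number $2m$. This gives $c_A=2m$, and $\epsilon_A$ is the image of a generator of $H_3(\gen g)$.

\item \emph{The axis is not polar.} We first find generators of $H_2(B\Lambda_g;\Zb^w)$. The standard action of $D_d$ on a circle gives a circle bundle $B(\Zb_2*\Zb_2)\to BD_d$ with orientation character $w$. In its Gysin sequence
\[
H_2(\Zb_2*\Zb_2;\Zb^w)\to H_2(D_d;\Zb^w)\to H_0(D_d;\Zb),
\]
the second map vanishes, since its source is finite. Thus $H_2(D_d;\Zb^w)$ is generated by the images of the reflection subgroups.

Every reflection is the image of some $b\in N\setminus A$, and $b^2=g^m$. The preimage of the reflection subgroup in $\Lambda_g$ is therefore isomorphic to the normalizer $\Pin(2)$ of $\Un(1)$ in $\SU(2)$. We choose the isomorphism so that $g$ and $b$ correspond to the quaternions $e^{i\pi/m}$ and $j$, which generate $D_m^*$. The twisted fundamental class of
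\[
\RP^2=\SU(2)/\Pin(2)\to B\Pin(2)\to B\Lambda_g
\]
lifts the generator of $H_2(\Zb_2;\Zb^w)$. Twice this class is the sphere $\SU(2)/\Un(1)$, which generates $H_2(B\Un(1))$. By the Serre spectral sequence of $B\Lambda_g\to BD_d$, these projective planes generate $H_2(B\Lambda_g;\Zb^w)$.

For every $b$, the disk bundle over $\RP^2$ is the same orientable manifold $V$, with $\partial V=\SU(2)/D_m^*$. Its pullback to $S^2$ has Euler number $\pm2m$, so we may orient $V$ to have Euler number $m$. The class $\epsilon_A\in H_3(N)$ of $\partial V$ has order $4m$. It does not depend on $b$, because the embeddings $D_m^*\to N$ differ by conjugation with elements of $D_{2n}^*$, which normalizes $N$.

It remains to compute $\tau_*[V]$, which is an instance of the generalized Whitney congruence\cite{yamada}. Disk bundles over $\RP^2$ with oriented total space are determined by their Euler number, and $\RP^2$ embeds in $S^4$ with Euler number 2\cite{massey}. Taking the connected sum with $m-2$ copies of $(\CP^2,\CP^1)$ embeds $V$ in the connected sum of $m-2$ copies of $\CP^2$. There, the Thom class extends by zero to the reduction modulo 2 of the sum of the standard integral generators. The square of this sum is $m-2$, so $\tau_*[V]=(m-2)\gamma(1)$. \qedhere
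\end{enumerate}
\end{proof}

\subsection{The protection groups and the classification of $G$-colored links}

Here, we assemble the contributions of the axes. We first treat the odd binary dihedral groups, and then derive a presentation that covers all other groups. After solving the presentation, we give explicit representatives and invariants, and state the classification.

\begin{prop}\label{prop:odd}
If $G=D_n^*$ with $n$ odd, then $\Prot(S)\cong\Zb_d^{\,u+1}$, where $u$ and $d$ refer to the main axis $A$.
\end{prop}
\begin{proof}
The main axis is normal in $G$, and the side axes are occupied. Hence $Y$ is the double mapping cylinder of the classifying spaces of $\Lambda_A\supset\Zb_4\subset\Rb/4\Zb$, where $\Lambda_A$ means $G$ if $u=0$. Dividing the three groups by the central element $-1$ gives
\[
\Delta\rtimes\Zb_2\supset\Zb_2\subset\Rb/2\Zb,\qquad\Delta\cong\Un(1)^u\times\Zb_d,
\]
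with $\Zb_2$ acting by inversion. The same triple results from dividing $\Delta\rtimes\Zb\supset\Zb\subset\Rb$ by $2\Zb$.

Division by a common discrete central subgroup $Z$ induces a map of double mapping cylinders with homotopy fiber $BZ$\cite{puppe}, so it does not change $\pi_3$. Thus $\pi_3(Y)\cong\pi_3(Y')$, where $Y'$ is the mapping torus of the inversion of $B\Delta$ with the base circle collapsed. This space is simply connected because $d$ is odd.

The groups $H_1,H_2,H_3$ of $B\Delta$ are $\Zb_d$, $\Zb^u$, $\Zb_d^{u+1}$, and inversion acts on them by $-1,-1,+1$. The Wang sequence gives $H_2(Y')=\Zb_2^u$ and $H_3(Y')=\Zb_d^{u+1}$. The group $H_4(B\Un(1)^u)=\Gamma(\Zb^u)$ surjects onto $\Gamma(\Zb_2^u)$, so the first map in Eq.~\eqref{eq:wh} is surjective for $Y'$. Hence $\pi_3(Y')\cong H_3(Y')$.
\end{proof}

For $T^*$, it is convenient to dispose of the prime 3 first.

\begin{lem}\label{lem:three}
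If $G=T^*$, then $\Prot(S)$ is finite of order prime to 3.
\end{lem}
\begin{proof}
The threefold axis $A$ is occupied, and $\Lambda_A$ is a torus. Localize at 3. The homology of $(BG,BA)$ vanishes in degrees at most three. So does that of the pair attached for the twofold axis, if it is occupied, by Lemmas~\ref{lem:reduce} and \ref{lem:one}. The map $B\Lambda_A\to Y$ of simply connected spaces is therefore surjective on the localized $\pi_3$. Since $\pi_3(B\Lambda_A)=0$ and $\pi_3(Y)$ is finitely generated, the claim follows.
\end{proof}

Now let $G$ be $T^*$, $O^*$, $I^*$, or $D_n^*$ with $n$ even. By Lemma~\ref{lem:reduce}, $C=H_2(Y,BG)$ is the direct sum of a copy of $F$ for each chosen polar axis and a copy of $F/2F$ for each other chosen axis. Since $H_2(G)=0$, there is an exact sequence
\[
0\to\pi_2(Y)\to C\xrightarrow{\ \delta\ }H_1(G)\to0.
\]

If $G\neq T^*$, these groups are vector spaces over $\Zb_2$, and the elements $\delta f$ of the chosen axes span $H_1(G)$. Select axes for which these elements form a basis, and call them \emph{pivots}. Let $K$ be the quotient of $C$ by the elements $f$ of the pivots. Then $\pi_2(Y)\to K$ is an isomorphism.

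If $G=T^*$, then $H_1(G)=\Zb_3$. We take no pivots, put $K=C$, and \emph{tensor all groups with $\Zb[1/3]$}. By Lemma~\ref{lem:three}, this does not change $\Prot(S)$, and $\pi_2(Y)\to K$ again becomes an isomorphism.

Below, elements of $F$ also denote their images in $K$, and $\epsilon_A$ also denotes its image in $H_3(G)$, which has the same order.

\begin{prop}\label{prop:pres}
The group $\Prot(S)$ is obtained from $\Gamma(K)\oplus H_3(G)$ by adjoining generators $t_1,\dots,t_u$ for each chosen axis $A$ and imposing the relations
\begin{equation}\label{eq:rel}
\gamma(x)=0\quad(x\in F_0),\qquad
c_A\gamma(f_i)+\epsilon_A=0,\qquad
d\,t_i=\gamma(f_i)\quad(1\leq i\leq u).
\end{equation}
\end{prop}
\begin{proof}
The projection $C\to K$ is an element of $H^2(Y,BG;K)$. It defines a map $\kappa:Y\to E_K$ that is constant on $BG$ and bijective on $\pi_2$. By the relative Hurewicz theorem, $\pi_3(Y)\cong H_4(E_K,Y)$.

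As $\kappa$ is constant on $BG$, we have $H_4(E_K,BG)=\Gamma(K)\oplus H_3(G)$ and $H_3(E_K,BG)=H_3(E_K)\oplus H_2(G)=0$. The exact sequence of the triple $(E_K,Y,BG)$ becomes
\[
H_4(Y,BG)\xrightarrow{(\kappa_*,\partial)}\Gamma(K)\oplus H_3(G)\to\pi_3(Y)\to H_3(Y,BG)\to0.
\]
By excision, $H_*(Y,BG)$ is the sum of the groups $H_*(B\Lambda_A,BN)$. The composite of $\kappa$ with $\iota_i$ is the Thom class followed by the homomorphism $C_g\to K$, $1\mapsto f_i$. The classes coming from $H_4(BT_0)$ have zero boundary. By Lemmas~\ref{lem:reduce} and \ref{lem:one}, the cokernel of $(\kappa_*,\partial)$ is therefore given by the first two families of relations, and $H_3(Y,BG)=\bigoplus_A\Zb_d^u$.

To determine the extension, represent $\iota_{i*}\zeta$ by an integral chain $c$ of $(Y,BG)$ with $\partial c=dz$. Then $z$ generates the corresponding summand $\Zb_d$. In $(E_K,BG)$, we have $z=\partial h$ for some chain $h$. The cycle $c-dh$ represents $(\gamma(f_i),0)$ modulo $d$. After changing $h$ by a cycle, it represents exactly this class. In $(E_K,Y)$, the chain $c$ vanishes and $h$ is a cycle. Hence $t_i=-[h]$ lifts a generator of the summand and satisfies $dt_i=\gamma(f_i)$.
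\end{proof}

\begin{prop}\label{prop:table}
The protection groups are those listed in Table~\ref{tab}.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:odd}, it remains to solve Eq.~\eqref{eq:rel}. Write $K=\bigoplus_AK_A$, where $K_A$ has $r_A=u-1$ basis elements for a pivot and $r_A=u$ otherwise. The summands $K_A\otimes K_{A'}$ of $\Gamma(K)$ occur in no relation. At most one chosen axis is polar, so each unordered pair of chosen axes contributes $\Zb_2^{r_Ar_{A'}}$. The individual axes contribute as follows.

For a pivot, the first relation kills $\Gamma(K_A)$. We are left with the relation $\epsilon_A=0$ and a summand $\Zb_d^u$ generated by the $t_i$.

For any other axis, the first relation leaves the generators $\gamma(f)$ and $[f,x_i]=\gamma(f_i)-\gamma(f)$. Put $t_A=t_1$ and $y_i=t_i-t_1$, so that $\gamma(f)=dt_A$ and $[f,x_i]=dy_i$. If the axis is not polar, the relations become $2dy_i=mdy_i=0$ and
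\begin{equation}\label{eq:t}
4d\,t_A=0,\qquad(m-2)d\,t_A+\epsilon_A=0.
\end{equation}
The $y_i$ thus generate a summand $\Zb_{2d}^{u-1}$ if $m$ is even and $\Zb_d^{u-1}$ if $m$ is odd. For the polar axis of $T^*$, the relations are $6y_i=0$ and $6t_A+\epsilon_A=0$. Since 3 is inverted, the $y_i$ generate $\Zb_2^{u-1}$.

The last summand, $R$, is generated by $H_3(G)$ and the $t_A$. We compute it case by case.
\begin{enumerate}
\item \emph{$G=D_n^*$, $n$ even, with one class of side axes occupied.} Since $S$ generates $G$, the main axis is occupied and $d$ is odd, so $m$ is even. Both chosen axes are pivots. The group $R$ is the quotient of $\Zb_{4n}$ by its subgroups of orders 8 and $4m$, which is $\Zb_d$.

\item \emph{$G=D_n^*$, $n$ even, with both classes occupied.} Take the side axes as pivots, which reduces $H_3(G)$ to $\Zb_{n/2}$. If $u=0$, then $m=1$ and $R=\Zb_{d/2}$. Otherwise, choose a generator $\epsilon$ of $H_3(G)$ with $\epsilon_A=d\epsilon$ for the main axis. The relations on $(\epsilon,t_A)$ have the rows
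\[
(md/2,\,0),\qquad(0,\,4d),\qquad(d,\,(m-2)d).
\]
For even $m$, the entries have greatest common divisor $d$, and the $2\times2$ minors have greatest common divisor $4d^2$. For odd $m$, these numbers are $d/2$ and $d^2/2$. Hence $R$ is $\Zb_d\oplus\Zb_{4d}$ or $\Zb_{d/2}\oplus\Zb_d$, respectively.

\item \emph{$G=T^*$.} With 3 inverted, $H_3(G)=\Zb_8$. If $\epsilon$ is a generator, the polar relation reads $2(3t_A+2\epsilon)=0$. Thus $R=\Zb_8\oplus\Zb_2$ if $u_2=0$. An occupied twofold axis kills $\epsilon$ and adds a generator of order four, giving $R=\Zb_4\oplus\Zb_2$.

\item \emph{$G=I^*$.} There are no pivots, and $d=1$ on every occupied axis. For $n=3$ or $5$, Eq.~\eqref{eq:t} expresses $t_A$ through $\epsilon_A$ and imposes $4\epsilon_A=0$. This kills the subgroup of order $n$ in $\Zb_{120}$. An occupied twofold axis replaces the subgroup $\Zb_8$ by $\Zb_4$. Hence $R=\Zb_{120/\nu}$.

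\item \emph{$G=O^*$.} As in the previous case, an occupied threefold axis only kills the 3-part of $\Zb_{48}$, so the 3-part of $R$ is $J$. If $u_2=0$, the fourfold axis has $m=4$ and is the pivot, and the 2-part of $R$ vanishes. If $u_2=1$, take the twofold axis as the pivot, which reduces the 2-part of $H_3(G)$ to $\Zb_2$. For $m=1$, the fourfold axis is unoccupied. For $m=2$, it adds an independent generator of order eight. For $m=4$, the class $\epsilon_A$ generates this $\Zb_2$, and Eq.~\eqref{eq:t} extends it to $\Zb_4$.
\end{enumerate}
Adding the other summands to $R$ gives the table.
\end{proof}

Next, we describe representatives. The torus link $T(k,k)$ consists of $k$ fibers of the Hopf fibration, any two of which link once. Its group is generated by meridians $\mu_1,\dots,\mu_k$, subject to the condition that $\mu_1\cdots\mu_k$ is central. This product equals $\lambda_j\mu_j$, where $\lambda_j$ is the preferred longitude of the $j$th component. Any word $s_1\cdots s_k=1$ in the colors thus defines a colored link, which we call a \emph{chain}.

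\begin{prop}
If $S$ contains all non-central elements of $G$, then $\Prot(S)$ is generated by chains.
\end{prop}
\begin{proof}
For $D_n^*$ with $n$ odd, the group is trivial. Otherwise, $d=1$ on every axis, and the orders of the $\epsilon_A$ have least common multiple $|G|$. By Eq.~\eqref{eq:rel}, the map $\Gamma(\pi_2Y)\to\pi_3(Y)$ is surjective. An element $x\in\pi_2(Y)\cong\pi_2(X)$ is represented by a sphere that meets the zero sections in finitely many points, whose colors multiply to 1. The image of $\gamma(x)$ is, up to sign, the preimage of these points under the Hopf map, which is a chain.
\end{proof}

We now specialize to $T^*$. As in Ref.~\onlinecite{ram}, strands whose colors have order six and three are \emph{black} and \emph{gray}, respectively. We call those of order four \emph{quaternionic}. That work constructs additive invariants $Q_b,Q_g\in\Zb_6$ and $Q_c\in\Zb_4$, which are conserved under $\sim$ and vanish on unlinks.

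We need the following description of them. On a black or quaternionic component, write $\psi(\lambda_j)=\psi(\mu_j)^{e_j}$. Modulo 2, $Q_b$ is the sum of the $e_j$ over the black components. The invariant $Q_g$ is $Q_b$ of the diagram in which all black and gray colors are negated. Up to an overall sign convention, $Q_c$ is the sum of the $e_j$ over the quaternionic components plus twice the sum of their pairwise linking numbers.

Let $l_b$ and $l_g$ be the total linking numbers, modulo 2, of the quaternionic components with the black and the gray components. They are conserved, since the strands in question never commute.

\begin{prop}
A $T^*$-colored link with at least one quaternionic component is determined up to $\sim$ by its palette and by
\[
(Q_b\bmod2,\ Q_g\bmod2,\ l_b,\ l_g,\ Q_c)\in\Zb_2^4\oplus\Zb_4.
\]
\end{prop}
\begin{proof}
Consider a chain with $n_b$ black, $n_g$ gray, and $n_q$ quaternionic components. Each longitude maps to the inverse of its meridian. After negating the black and gray colors, each longitude acquires the factor $(-1)^{n_b+n_g}$. Thus $Q_g\equiv n_g(n_b+n_g+1)\equiv n_bn_g$ modulo 2, and the invariants of the chain are
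\[
(n_b,\ n_bn_g,\ n_bn_q,\ n_gn_q,\ \pm n_q^2).
\]
Let $s$ be black. By concatenating the words $s^3i^2$, $(-s)^3$, and $ijk^{-1}$, we realize all parities of $(n_b,n_g,n_q)$. The parities $(1,0,0)$, $(1,1,0)$, $(0,0,1)$, $(1,0,1)$, and $(0,1,1)$ give generators of $\Zb_2^4\oplus\Zb_4$. For the palette containing all three kinds of strands, $\Prot(S)$ has order 64, so the invariants define an isomorphism.

Without gray strands, the same chains show that $(Q_b\bmod2,l_b,Q_c)$ maps onto $\Zb_2^2\oplus\Zb_4$, and $\Prot(S)$ has order 16. The case without black strands follows by negation. For a palette in $Q_8$, the group is trivial or it is $\Zb_4$, detected by $Q_c$. Lemma~\ref{lem:sector} completes the proof.
\end{proof}

The protection group of the purely black palette is generated by the colored trefoil and figure-eight knots, which differ by the black Solomon's link\cite{ram,za}. The relations between them were not determined in those works.

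\begin{prop}
In the black protection group $\Zb_8\oplus\Zb_2$, the trefoil and the figure-eight knot are independent generators of orders 8 and 2. In particular, they are inequivalent, and the black Solomon's link is protected.
\end{prop}
\begin{proof}
Orient a black knot so that its colors lie in a fixed conjugacy class of four elements. A nonconstant coloring of a two-bridge knot is determined by an ordered pair of distinct colors, and $T^*$ permutes these pairs transitively. The figure-eight knot is isotopic to its mirror image with either orientation, so its class equals its inverse. Since the two knots generate $\Zb_8\oplus\Zb_2$, the claim follows.
\end{proof}

We conclude with the classification.

\begin{thm}[Classification of links colored by a finite subgroup of $\SU(2)$]
Let $G\subset\SU(2)$ be any finite subgroup.
\begin{enumerate}
\item The classes of $G$-colored links up to isotopies, allowed reconnections, and allowed strand crossings correspond bijectively to the pairs $(S,x)$, where $S\subset G$ is a palette and $x\in\Prot(S)$. A link is protected if and only if $x\neq0$.
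\item The group $\Prot(S)$ is trivial if $\gen S$ is Abelian, and is given by Table~\ref{tab} otherwise. In particular, the number of classes is finite.
\item For $G=T^*$, there are 340 classes up to global conjugation of the colors, counting the empty link. Of these, 26 are unlinks and 314 are protected.
\end{enumerate}
\end{thm}
\begin{proof}
The first claim is Lemma~\ref{lem:sector}, together with the fact that unlinks represent zero and realize every palette. The second follows from Proposition~\ref{prop:table} and the reductions preceding Definition~\ref{def:Y}.

For the third claim, we list the palettes without $-1$ up to conjugation. Five are commutative: the empty one, three on a threefold axis, and one on a twofold axis. Two generate $Q_8$, and have 1 and 4 classes. Six generate $T^*$. The black, gray, and black-and-gray palettes have 16, 16, and 32 classes, and with quaternionic strands added they have 16, 16, and 64.

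The stabilizer of each palette acts trivially on its protection group, because $\gen S$ acts trivially and $T^*/Q_8\cong\Zb_3$ cannot act nontrivially on $\Zb_4$. We obtain 13 palettes and $5+5+160=170$ classes. The optional color $-1$ doubles both numbers.
\end{proof}

\end{document}
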